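\documentclass[oneside]{amsart}
\usepackage{amssymb,mathrsfs,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ft}{\mathbb F_2}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\rec}{{\rm rec}}
\newcommand{\loc}{{\rm loc}}

\begin{document}

\title{Shintani zeta functions and the signs of Rubin-Stark elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose conjectured an exact formula for localized Rubin-Stark elements in terms of Shintani zeta values. We study it when one of the split places is real, where it predicts signs and local square classes. For a set of smoothing primes of positive density, we prove that Hirose's analytic element is the localization of a global element, that his conjecture holds for quadratic extensions, and that in general it follows from the $2$-part of the equivariant Tamagawa number conjecture. For Stark units over a field of odd narrow class number, no condition on the smoothing primes is needed.
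\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns the conjecture of Hirose \cite{H1} when the set of split places contains a real place. We obtain a partial solution; what remains open is stated in Section \ref{sub:limits}.

\subsection{Hirose's conjecture at real places}

Let $F$ be a totally real field of degree $n$ and $S_\infty$ its set of infinite places. Let $S\supset S_\infty$ and $T$ be disjoint finite sets of places, and let $V=\{v_1,\dots,v_r\}\subset S$. We always assume Hirose's condition (C1):
\begin{itemize}
\item $V$ does not contain $S_\infty$;
\item the residue characteristics of the primes in $T$ differ from each other and from those of the primes in $S$;
\item $T$ contains two primes of degree one, or one such prime of norm at least $n+2$.
\end{itemize}
We also always assume that \emph{$V$ contains a real place}. In particular $n\ge2$.

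Let $H/F$ be a finite abelian extension, unramified outside $S$, in which every place of $V$ splits completely. Let
\[
\Lambda_{H,S,T}\subset\Bigl(\bigotimes\nolimits_{\Z}^r\mathcal O_{H,S,T}^\times\Bigr)\otimes\Z[\Gal(H/F)]
\]
be Rubin's lattice, in the form given in \cite[\S3]{H1}. The $r$-th Taylor coefficient at $s=0$ of the Stickelberger function $\Theta_{H,S,T}(s)$ defines an element $\epsilon_{H,S,T,V}\in\mathbb R\otimes\Lambda_{H,S,T}$. The Rubin-Stark conjecture \cite{Ru} says that it lies in $\Lambda_{H,S,T}$. As $V$ contains a real place, Hirose's localization map takes the form
\[
\loc:\Lambda_{H,S,T}\to A\otimes\Z[\Gal(H/F)],\qquad A=\bigotimes_{j=1}^rF_{v_j}^\times/F_{v_j}^{\times2}.
\]
It extends to $\Z_2\otimes\Lambda_{H,S,T}$. From values of Shintani zeta functions at $s=0$, Hirose constructs an element $\epsilon^{\rm an}_{H,S,T,V}$ of the target.

\begin{conjecture}[\cite{H1}]\label{conj}
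$\loc(\epsilon_{H,S,T,V})=\epsilon^{\rm an}_{H,S,T,V}$.
\end{conjecture}

For $r=1$ this gives the sign of each conjugate of the $T$-modified Stark unit above $v_1$ as the parity of a Shintani zeta value.

Gross's leading term conjecture for the same $S$ may say nothing about these signs. For example, let $F=\mathbb Q(\sqrt5)$ and $u=(1-\sqrt5)/2$. Let $v_1$ be the place where $u<0$, and let $S$ consist of $S_\infty$ and $\p=(11,u-4)$. Since $u$ has odd order modulo $\p$, the place $v_1$ splits in every abelian extension unramified outside $S$. Gross's congruence for $V=\{v_1\}$ then reads $0=0$.

\subsection{Main results}

For $k\ge1$ put
\[
\Sigma_k=\{x\in F^\times\mid 2^k\text{ divides }{\rm ord}_\p(x)\text{ for all finite }\p\notin V\}.
\]
The group $\Sigma_k/F^{\times2^k}$ is finite. Let $m$ be the least integer with $2^m>r$, and put
\[
\Omega=F(\mu_{2^m},\Sigma_m^{1/2^m}).
\]
This is a finite Galois $2$-extension of $F$ which depends only on $V$.

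\begin{defn}
We say that (C2) holds in either of the following cases.
\begin{itemize}
\item[(a)] $T$ contains a prime of degree one and odd norm which splits completely in $\Omega$.
\item[(b)] $r=1$ and the narrow class number of $F$ is odd.
\end{itemize}
\end{defn}

The primes in (a) have density $1/[\Omega:F]$, independently of $H$ and $S$. Let ${\rm LTC}_2(F)$ denote the $2$-part of the leading term conjecture, that is, of the equivariant Tamagawa number conjecture for $\mathbb G_m$ \cite[\S3]{BKS}, for all finite abelian extensions of $F$. We prove the following two theorems (see Theorem \ref{thm:main} and Corollary \ref{cor}).

\begin{thm}\label{thmA}
Assume {\rm(C2)}.
\begin{enumerate}
\item For every $H$, the element $\epsilon^{\rm an}_{H,S,T,V}$ belongs to $\loc(\Lambda_{H,S,T})$.
\item Conjecture \ref{conj} is true if $[H:F]\le2$.
\item ${\rm LTC}_2(F)$ implies Conjecture \ref{conj} for every $H$.
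\end{enumerate}
\end{thm}

\begin{thm}\label{thmB}
Assume ${\rm LTC}_2(F)$, but not {\rm(C2)}. Then the difference of the two sides of Conjecture \ref{conj} is fixed by $\Gal(H/H\cap\Omega)$. In particular, it lies in a group whose order is bounded in terms of $F$ and $V$.
\end{thm}

The proof runs as follows. After $r$ auxiliary primes are added to $S$, the local characters at $V$ become global, and both sides of the conjecture can be read off from a Stickelberger element. This costs $r$ Euler factors, which are zero divisors modulo $2$. To remove them, we extend both sides to fields \emph{ramified at a prime of $T$}, which costs no further Euler factor. If the inertia group at that prime has order $2^m>r$, then the error vanishes on descent to $H$.

\subsection{\label{sub:limits}Earlier work, and what is not proved}

Conjecture \ref{conj} generalizes the formulas proposed by Dasgupta \cite{Da} and Dasgupta-Spiess \cite{DS} for one finite place. In that setting, the use of auxiliary primes to deduce an exact formula, up to roots of unity, from Gross's congruence is due to Dasgupta \cite{Da} and Dasgupta-Kakde \cite{DK2}. Hirose \cite{H2} proved Gross's refined class number formula, which is the congruence that Conjecture \ref{conj} refines when $H=F$ and $\#S=r+1$.

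Ramified primes in the smoothing set occur in \cite{DK1}. The integrality argument in Section \ref{sec:an} is that of Cassou-Nogu\`es \cite{CN}, and the determinant argument in Section \ref{sec:alg} follows Burns \cite{Bu} and Burns-Kurihara-Sano \cite{BKS}. Parts (1) and (2) of Theorem \ref{thmA} use the theorem of Dasgupta-Kakde-Silliman \cite{DKS} recalled as Theorem \ref{thm:DKS}; the other statements do not.

We fall short of the full conjecture in two respects. First, we prove no new case of the Rubin-Stark conjecture, so the comparison with the true Rubin-Stark element is conditional when $[H:F]>2$. (For real quadratic $F$, the algebraicity of Stark units was proved recently by Radchenko and Wheeler \cite{RW}.) Second, we cannot remove the bounded ambiguity in Theorem \ref{thmB}.

\section*{Notation}

By (C1), $T$ contains a prime $\q$ of degree one and odd norm $q$. We fix one, split in $\Omega$ in case (C2)(a), and put $T_0=T\setminus\{\q\}$. Let $T'$ be the set of primes with the same residue characteristic as a prime of $T$. Primes added to $S$ are always taken outside $T'$, so that (C1) is preserved.

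A finite abelian extension $K/F$ is \emph{$S$-allowed} if it is unramified outside $S\cup\{\q\}$ and at most tamely ramified at $\q$. It is \emph{$V$-split} if every place of $V$ splits completely in it. Put $G_K=\Gal(K/F)$. For $S$-allowed $K$, define $\Theta_{K,S,T}(s)\in\mathbb C[G_K]$ by
\[
\chi(\Theta_{K,S,T}(s))=L_S(\bar\chi,s)\prod_{\p\in T}(1-\bar\chi(\p)N\p^{1-s}),
\]
where $\chi(\q)=0$ if $\chi$ is ramified at $\q$. Let $\mathcal O_{K,S,T}^\times$ be the group of $S$-units congruent to $1$ modulo every prime above $T$. These are the usual objects if $K$ is unramified at $\q$.

We write $\sigma_\p$ for the arithmetic Frobenius. The reciprocity map $\rec$ sends a uniformizer at $\p$ to $\sigma_\p^{-1}$; with this normalization Hirose's element lifts the Stickelberger element. We fix places $w_j$ of $\bar F$ above the $v_j$, and an isomorphism $\mathbb C\simeq\mathbb C_2$.

Finally, $\varphi=(\varphi_1,\dots,\varphi_r)$ denotes a tuple of nonzero homomorphisms $\varphi_j:F_{v_j}^\times\to\Ft$. There are finitely many such tuples, and the maps $\varphi_1\otimes\dots\otimes\varphi_r$ span the dual of $A$.

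\section{\label{sec:an}A Shintani datum ramified at $\q$}

\subsection{Review of $(B,\mathcal L,\vartheta)$.}

We use the objects of \cite[\S\S1--2]{H1}. Thus $N_F=\prod'_vN_v$ with $N_v=F_v^\times/J_v$, where $J_v=O_v^\times$ for $v\notin S$. The open subgroups $J_v$ for $v\in S$ are taken as small as needed. The part of $N_F$ outside $S$ is $N^S$, and $\iota$ is the natural map from fractional ideals to $N^S$. For $W\subset V$ put
\[
\bar W=W\cup(S\setminus V),\qquad R(W)=\Z\Bigl[N_F/\prod_{v\in V\setminus W}N_v\Bigr].
\]

Let $F_{(T)}$ be the group of elements of $F^\times$ prime to $T'$. The module $B(W)$ is induced from $F_{(T)}$ to $F^\times$. It is generated by symbols $(\Lambda\otimes\gamma)\otimes b\otimes x$, where $b\in N^S$, $x\in F^\times$, $\Lambda$ is an $n$-tuple in $F_{(T)}$ whose entries have the same signs at $\bar W\cap S_\infty$, and
\begin{equation}\label{eq:gamma}
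\gamma=[\mathfrak b]\prod_{\p\in\bar W\setminus S_\infty}(1-[\p])\prod_{\p\in T}(1-N\p\,[\p])
\end{equation}
with $\mathfrak b$ a fractional ideal prime to $T'$. The transformation $\mathcal L:B\to R$ sends this symbol to $[bx]$ times the value at $s=0$ of
\begin{equation}\label{eq:series}
\sum_{y\in F^\times}\Xi(\Lambda)(y)\,\bm1_\gamma(y)\,[i_{\bar W}(y)]^{-1}\prod_{v\in\bar W\cap S_\infty}|y|_v^{-s}.
\end{equation}
Here $i_{\bar W}$ is the diagonal map to $\prod_{v\in\bar W}N_v$, and $\Xi$ is any one of the Shintani cocycles $\Xi_{v,e}$ of \cite{H1}. Up to sign, $\Xi(\Lambda)$ is a sum of characteristic functions of open cones spanned by linearly independent entries of $\Lambda$. The class $\vartheta\in H_0(F^\times,B(V))$ is
\[
\vartheta=\sum_{\mathfrak a}(\mathcal D\otimes\mathfrak a^{-1}\delta_{S,T})\otimes\iota(\mathfrak a)\otimes1 .
\]
Here $\mathfrak a$ runs over any set of representatives of the narrow class group prime to $T'$, and $\delta_{S,T}$ is \eqref{eq:gamma} with $\mathfrak b=1$ and $W=V$. The function $\Xi(\mathcal D)$ is a signed fundamental domain for the totally positive units.

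Form the complexes $B(\bullet)$ and $R(\bullet)$ of \cite[\S1]{H1}, with the term indexed by $W$ in homological degree $\#W-r$. It is shown in \cite{H1} that $H_i(F^\times,B(W))=0$ for $i>0$, and that $\vartheta$ vanishes in $H_0(F^\times,B(W))$ for $W\ne V$. Hence $\vartheta$ is an element of the hyperhomology group $H_0(F^\times,B(\bullet))$. Also $R(\bullet)$ is a right resolution of the ideal $D$ generated by the products $\prod_j([y_j]-1)$ with $y_j\in N_{v_j}$. Hirose's double complex construction is then
\[
Q(B,\mathcal L,\vartheta)=\mathcal L_*(\vartheta)\in H_0(F^\times,R(\bullet))=H_0(F^\times,D).
\]
The element $\epsilon^{\rm an}_{H,S,T,V}$ is its image under $[x]\mapsto x_{v_1}\otimes\dots\otimes x_{v_r}\otimes[\rec(x)]$.

\subsection{Definition of $\mathcal L^\flat$.}

Define $N_F^\flat$ in the same way as $N_F$, but with $J_\q=1+\q O_\q$. A choice of uniformizer gives $N_F^\flat=N_F\times\mathbb F_q^\times$. Define $R^\flat$ and $D^\flat$ from $N_F^\flat$, with coefficients in $\Z_2$. As before, $R^\flat(\bullet)$ resolves $D^\flat$.

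Put $\mathsf N=\sum_{a\in\mathbb F_q^\times}[a]$, and define $g:O_\q\to\Z[\mathbb F_q^\times]$ by
\[
g(y)=\begin{cases}[y]^{-1}&y\notin\q O_\q,\\-\mathsf N&y\in\q O_\q.\end{cases}
\]
Write \eqref{eq:gamma} as $\gamma=\gamma_0(1-q[\q])$. The ideals occurring in $\gamma_0$ are prime to $q$. Let $\zeta^\flat(\Lambda\otimes\gamma,s)$ be the series \eqref{eq:series} with $\bm1_\gamma(y)$ replaced by $\bm1_{\gamma_0}(y)g(y)$.

\begin{lem}
The series $\zeta^\flat(\Lambda\otimes\gamma,s)$ continues analytically to $s=0$, and its value there has coefficients in $\Z[1/q]$.
\end{lem}

\begin{proof}
Let $\psi$ be a nontrivial additive character of $\mathbb F_q$ and put $\mathsf G=\sum_{a\ne0}\psi(a)[a]$. We have
\begin{equation}\label{eq:unit}
\mathsf G\cdot\sum_{a\ne0}\psi(-a)[a]^{-1}=q-\mathsf N,\qquad(q-\mathsf N)(1+\mathsf N)=q .
\end{equation}
So $\mathsf G$ is a unit of $\Z[\mu_q,1/q][\mathbb F_q^\times]$. Since $\mathsf{GN}=-\mathsf N$, we have
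\[
g(y)=\mathsf G^{-1}\sum_{a\ne0}\psi(ay)[a]\qquad(y\in O_\q).
\]

Consider an open cone spanned by linearly independent entries $x_1,\dots,x_k$ of $\Lambda$. The infinite components of $i_{\bar W}$ are constant on it. Hence there is a positive integer $M$ prime to $q$ such that, on this cone, the function $h(y)=\bm1_{\gamma_0}(y)[i_{\bar W}(y)]^{-1}$ is invariant under translation by each $Mx_i$. As $x_i$ is prime to $\q$, the root of unity $\psi(aMx_i)$ is not $1$. By the formula of Shintani and Cassou-Nogu\`es \cite{Sh,CN}, the series on this cone with coefficients $h(y)\psi(ay)$ is entire, and its value at $s=0$ is
\begin{equation}\label{eq:value}
\sum_yh(y)\psi(ay)\prod_{i=1}^k(1-\psi(aMx_i))^{-1}.
\end{equation}
Here $y=\sum t_iMx_i$ with $0<t_i\le1$, and the sum is finite. Thus the coefficients lie in $\Z[\mu_q,1/q]$. Replacing $\psi$ by a Galois conjugate conjugates the resulting expression and does not change $\zeta^\flat$. So the coefficients are rational.
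\end{proof}

\begin{defn}
We define $\mathcal L^\flat:B\to R^\flat$ by
\[
\mathcal L^\flat((\Lambda\otimes\gamma)\otimes b\otimes x)=\zeta^\flat(\Lambda\otimes\gamma,0)\,[bx],
\]
and we put $Q_S^\flat=\mathcal L^\flat_*(\vartheta)\in H_0(F^\times,D^\flat)$.
\end{defn}

The map $\mathcal L^\flat$ respects the relations defining $B(W)$ for the same reason as $\mathcal L$ does, because $g(xy)=[x]^{-1}g(y)$ for $x\in F_{(T)}$. It is natural in $W$ because \eqref{eq:value} does not depend on which absolute values occur in \eqref{eq:series}. The element $Q^\flat_S$ is compatible with shrinking $J$.

\begin{prop}\label{prop:Q}
\begin{enumerate}
\item The projection $N_F^\flat\to N_F$ sends $Q^\flat_S$ to $Q(B,\mathcal L,\vartheta)$.
\item If $K$ is $S$-allowed, then $\rec(Q_S^\flat)=\Theta_{K,S,T}(0)$ in $\Z_2[G_K]$.
\item If $\p\notin S\cup T'$ and $J_\p=O_\p^\times$, then $Q^\flat_{S\cup\{\p\}}=(1-[\iota(\p)])Q_S^\flat$.
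\end{enumerate}
\end{prop}

\begin{proof}
(1) The projection sends $g(y)$ to $1$ or $1-q$, so it sends $\bm1_{\gamma_0}g$ to $\bm1_\gamma$.

(2) Since $\rec$ is trivial on $F^\times$, the left side is obtained by applying $\rec\circ\mathcal L^\flat$ to a lift of $\vartheta$. Choose the representatives $\mathfrak a$ prime to $S$. Multiplying the series for $\mathfrak a$ by $N\mathfrak a^{-s}$ does not change its value at $0$. By the fundamental domain property and the product formula, the total is then a Dirichlet series over the integral ideals $y\mathfrak a$ prime to $S$. Its Euler factors away from $\q$ are those of $\Theta_{K,S,T}(s)$, and its factor at $\q$ is
\[
1-\rec(\mathsf N)\sum_{k\ge1}\sigma_\q^{-k}q^{-ks}.
\]
A character $\chi$ sends this to $(1-\bar\chi(\q)q^{1-s})/(1-\bar\chi(\q)q^{-s})$, whether or not $\chi$ is ramified at $\q$.

(3) Let $(B',\vartheta')$ be attached to $S\cup\{\p\}$. Define $B'\to B$ by
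\[
(\Lambda\otimes\gamma)\otimes b\otimes x\mapsto(\Lambda\otimes\gamma)\otimes b\,\iota(\p)^{-{\rm ord}_\p\mathfrak b}\otimes x,
\]
with $\mathfrak b$ as in \eqref{eq:gamma}. This respects the defining relations. It commutes with $\mathcal L^\flat$ because ${\rm ord}_\p y={\rm ord}_\p\mathfrak b$ on the support of $\bm1_{\gamma_0}$. It sends $\vartheta'$ to
\[
\sum_{\mathfrak a}(\mathcal D\otimes\mathfrak a^{-1}(1-[\p])\delta_{S,T})\otimes\iota(\mathfrak a)\otimes1=(1-[\iota(\p)])\vartheta,
\]
since $\mathfrak a\p^{-1}$ also runs over representatives of the narrow class group.
\end{proof}

\subsection{Definition of $Z_{E,S}(\varphi)$.}

Let $E$ be $S$-allowed and $V$-split. The map $[x]\mapsto\prod_j\varphi_j(x_{v_j})\cdot[\rec(x)]$ from $\Z_2[N_F^\flat]$ to $\Ft[G_E]$ satisfies
\begin{equation}\label{eq:gen}
[x]\prod_j([y_j]-1)\mapsto\prod_j\varphi_j(y_j)\cdot[\rec(x)]\qquad(y_j\in N_{v_j}).
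\end{equation}
So it induces a map on $H_0(F^\times,D^\flat)$. We denote the image of $Q_S^\flat$ by $Z_{E,S}(\varphi)$. By Proposition \ref{prop:Q}(1),
\begin{equation}\label{eq:Zan}
Z_{H,S}(\varphi)=(\varphi_1\otimes\dots\otimes\varphi_r\otimes{\rm id})(\epsilon^{\rm an}_{H,S,T,V}).
\end{equation}

\section{\label{sec:alg}Rubin-Stark elements ramified at $\q$}

\subsection{Correction factors.}

Let $K/F$ be finite abelian and put $\mathfrak R=\Z_2[G_K]$. For a finite set $S_1$ of places of $F$, let $\mathcal Y_{S_1}$ be the free $\Z_2$-module on the places of $K$ above $S_1$, and let $\mathcal X_{S_1}$ be its degree zero part.

Suppose that $S_1$ contains the infinite and the ramified places, and that $T_1$ is a finite set of primes disjoint from $S_1$. We recall some facts from \cite[\S\S2--3]{BKS}. There is a canonical perfect complex $C_{S_1,T_1}$ of $\mathfrak R$-modules, acyclic outside degrees $0$ and $1$. Its $H^0$ is $\Z_2\otimes\mathcal O^\times_{K,S_1,T_1}$, and its $H^1$ maps onto $\mathcal X_{S_1}$ with finite kernel. For large $S_1$ and $T_1=\emptyset$, it represents Tate's canonical class. The Dirichlet regulator identifies $\mathbb C_2\otimes\det_{\mathfrak R}C_{S_1,T_1}$ with $\mathbb C_2[G_K]$. The zeta element $z_K$ is the element corresponding to the leading term of $\Theta_{K,S_1,T_1}(s)$ at $s=0$. The statement ${\rm LTC}_2(F)$ says that $z_K$ is always an $\mathfrak R$-basis of the determinant.

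\begin{defn}
A \emph{correction factor} for $K$ is an element $c\in\mathbb C_2[G_K]^\times$ such that $cz_K$ is an $\mathfrak R$-basis of $\det_{\mathfrak R}C_{S_1,T_1}$, and $\chi(c)=1$ for every totally odd character $\chi$.
\end{defn}

By \cite[Proposition 3.4]{BKS}, this notion does not depend on $(S_1,T_1)$, and a correction factor for $K$ projects to one for each subextension. We denote all these projections by $c$. Under ${\rm LTC}_2(F)$ one may take $c=1$.

\begin{thm}[\cite{DKS}, building on \cite{DK1,DKSW,BBDS}]\label{thm:DKS}
Let $K$ be a CM field abelian over $F$, with complex conjugation $\rho$. Then the image of $z_K$ is a basis of $\det_{\mathfrak R}C_{S_1,T_1}\otimes_{\mathfrak R}\mathfrak R/(1+\rho)$.
\end{thm}

\begin{lem}\label{lem:c}
Every finite abelian extension $K/F$ has a correction factor.
\end{lem}

\begin{proof}
The ring $\mathfrak R$ is a finite product of local rings, so the determinant has a basis $c_0z_K$. If there is no totally odd character, take $c=c_0$. Otherwise let $K_0$ be the maximal CM subfield of $K$; its odd characters are the totally odd characters of $G_K$. By Theorem \ref{thm:DKS}, $c_0$ maps to a unit of $\Z_2[G_{K_0}]/(1+\rho)$. Lift this unit to $\mathfrak R^\times$ and divide $c_0$ by the lift.
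\end{proof}

\subsection{Definition of $C^\flat$.}

Let $K$ be $S$-allowed and put $C=C_{S\cup\{\q\},T_0}$. For $v\in S\cup\{\q\}$, let $L_v$ be the $2$-adic completion of the complex induced from the local fundamental class at $v$. It is perfect, $H^0(L_v)$ is the $2$-adic completion of $(K\otimes_FF_v)^\times$, and $H^1(L_v)=\mathcal Y_{\{v\}}$. We have $L_\q\simeq R\Gamma(K\otimes_FF_\q,\Z_2(1))[1]$.

Tate's class is by construction compatible with the local fundamental classes \cite{Ta}. Composing with $C\to C_{S_1,\emptyset}$ for a large $S_1$, we obtain morphisms $C\to L_v$ which induce localization on $H^0$ and the projection to $\mathcal Y_{\{v\}}$ on $H^1$. We define the perfect complex $C^\flat$ by the triangle
\[
C^\flat\to C\to L_\q\to .
\]
The map $H^1(C)\to H^1(L_\q)$ is onto, and $H^0(C)\to H^0(L_\q)$ has finite cokernel. So $C^\flat$ is acyclic outside degrees $0$ and $1$, and $H^1(C^\flat)$ maps onto $\mathcal X_S$ with finite kernel. Moreover $H^0(C^\flat)=\Z_2\otimes\mathcal O_{K,S,T}^\times$, which is torsion free because $q$ is odd.

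\begin{lem}\label{lem:basis}
Let $c$ be a correction factor for $K$. Then $\det_{\mathfrak R}C^\flat$ has a basis which corresponds, under the Dirichlet regulator, to $c$ times the leading term of $\Theta_{K,S,T}(s)$ at $s=0$.
\end{lem}

\begin{proof}
Let $e$ be the idempotent of the inertia group at $\q$. Then
\[
\Theta_{K,S\cup\{\q\},T_0}(s)=\mathcal E(s)\Theta_{K,S,T}(s),\qquad
\mathcal E(s)=(1-e)+e\,\frac{1-\sigma_\q^{-1}q^{-s}}{1-\sigma_\q^{-1}q^{1-s}}.
\]
The regulator for $C$ restricts to the one for $C^\flat$, and induces $u\mapsto-\sum_{w\mid\q}\log|u|_w\,w$ on the cohomology of $L_\q$. It therefore suffices to find a basis of $\det_{\mathfrak R}L_\q$ corresponding to the leading term of $\mathcal E(s)$.

By Shapiro's lemma, $L_\q[-1]$ is the Galois cohomology of $F_\q$ with coefficients in a free $\mathfrak R$-module of rank one. Wild inertia has odd order and acts trivially. The tame quotient has generators $\sigma,\tau$ with the relation $\sigma\tau=\tau^q\sigma$. They act by $a=q\sigma_\q^{-1}$ and by a generator $t$ of the inertia group, and $t^{q-1}=1$. Put
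\[
\nu=1+t+\dots+t^{q-1}=(1-e)+qe=1+\rec(\mathsf N).
\]
This is a unit of $\mathfrak R$ by \eqref{eq:unit}. Evaluating cocycles at $\tau$ and $\sigma$ represents $L_\q$ by the complex
\[
\mathfrak R\xrightarrow{x\mapsto((t-1)x,\,(a-1)x)}\mathfrak R^2\xrightarrow{(y,z)\mapsto(a-\nu)y-(t-1)z}\mathfrak R
\]
in degrees $-1,0,1$. Note that $a-1$ is invertible in $\mathbb Q_2[G_K]$.

On the $(1-e)$-component the complex is rationally acyclic, and its standard basis corresponds to $(a-\nu)/(a-1)=1$. The $e$-component is computed in the maximal subextension unramified at $\q$. There $t=1$, and the complex is the direct sum of two-term complexes with differentials $-(1-q\sigma_\q^{-1})$ and $-q(1-\sigma_\q^{-1})$. Apart from the scalars $-1$ and $-q$, these are the complexes by which one adds an unramified prime to $T_1$ and to $S_1$ respectively. As in \cite[Proposition 3.4]{BKS}, they contribute the leading terms of the two Euler factors. Thus on both components the standard basis corresponds to $\nu$ times the leading term of $\mathcal E(s)$. Dividing by $\nu$ gives the required basis.
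\end{proof}

\subsection{Definition of $Y_{E,S}(\varphi)$.}

Let $E$ be $S$-allowed and $V$-split. Define $\Lambda_{E,S,T}$ from $\mathcal O^\times_{E,S,T}$ as in \cite[\S3]{H1}. Let $\epsilon_{E,S}\in\mathbb R\otimes\Lambda_{E,S,T}$ be the unique element sent to $\lim_{s\to0}s^{-r}\Theta_{E,S,T}(s)$ by
\[
u_1\otimes\dots\otimes u_r\otimes[\sigma]\mapsto\prod_j(-\log|u_j|_{w_j})\cdot[\sigma].
\]
Existence and uniqueness follow from Dirichlet's theorem as in \cite{Ru}; ramification at $\q$ plays no role. By uniqueness, the projection $G_{E'}\to G_E$ sends $\epsilon_{E',S}$ to $\epsilon_{E,S}$ whenever $E\subset E'$, and $\epsilon_{E,S\cup\{\p\}}=(1-\sigma_\p^{-1})\epsilon_{E,S}$.

Let $c$ be a correction factor for $E$. Part (1) of the next proposition allows us to put
\[
Y_{E,S}(\varphi)=(\varphi_1\otimes\dots\otimes\varphi_r\otimes{\rm id})(c\,\epsilon_{E,S})\in\Ft[G_E],
\]
where $\varphi_j$ is applied through $E\subset E_{w_j}=F_{v_j}$.

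\begin{prop}\label{prop:global}
Let $E$ be $S$-allowed and $V$-split.
\begin{enumerate}
\item If $c$ is a correction factor for $E$, then $c\,\epsilon_{E,S}\in\Z_2\otimes\Lambda_{E,S,T}$.
\item Let $\lambda_1,\dots,\lambda_r$ be $\Ft$-valued idele class characters unramified outside $S\cup\{\q\}$. Suppose that $\lambda_j$ restricts to $\varphi_j$ at $v_j$ and to $0$ at $v_i$ for $i\ne j$. Let $K$ be the compositum of $E$ and the fields cut out by the $\lambda_j$, and let $c$ be a correction factor for $K$. Then $Y_{E,S}(\varphi)=Z_{E,S}(\varphi)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) put $K=E$. In both cases $\Gamma=\Gal(K/E)$ is a $2$-group containing the decomposition groups at $V$.

Since $H^0(C^\flat)$ is torsion free and $C^\flat$ has Euler characteristic zero, $C^\flat$ is represented by a map
\[
\Psi=(\psi_1,\dots,\psi_d):P\to\mathfrak R^d
\]
with $P$ free of rank $d$. The composite $\mathfrak R^d\to\mathcal X_S\to\mathcal Y_V$ is onto because $V\ne S$. Lift it to a map $\mathfrak R^d\to\mathfrak R^r$, using the generators $w_j$ of $\mathcal Y_V$. The lift is onto by Nakayama's lemma, so after a change of basis it is the projection to the first $r$ coordinates. Then for $j\le r$, the values of $\psi_j$ lie in the augmentation ideal of the decomposition group at $v_j$.

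Choose a basis $b_1,\dots,b_d$ of $P$ which gives the basis of $\det_{\mathfrak R}C^\flat$ in Lemma \ref{lem:basis}. Then
\begin{equation}\label{eq:det}
\det\Psi=c\,\Theta_{K,S,T}(0)=\Theta_{K,S,T}(0),
\end{equation}
because $\Theta_{K,S,T}(0)$ vanishes at every character which is not totally odd.

Use a bar for $\Gamma$-coinvariants. The norm from $\Gamma$ identifies $\ker\bar\Psi$ with $U=\Z_2\otimes\mathcal O_{E,S,T}^\times$, and $\bar\psi_1=\dots=\bar\psi_r=0$. As in \cite[\S5]{BKS}, put
\[
\eta=(\bar\psi_{r+1}\wedge\dots\wedge\bar\psi_d)(b_1\wedge\dots\wedge b_d)\in\textstyle\bigwedge^r\bar P .
\]
At a character where $U$ has rank greater than $r$, this element vanishes. At the other characters it lies in the top exterior power of $U$, and Lemma \ref{lem:basis} says that its regulator is $\pm c\lim_{s\to0}s^{-r}\Theta_{E,S,T}(s)$, with a sign depending only on $d$ and $r$. Since $\bar P/U$ is torsion free, every homomorphism $U\to\Z_2[G_E]$ extends to $\bar P$. Thus $\eta$ belongs to Rubin's lattice, and it corresponds to $\pm c\,\epsilon_{E,S}$ under the isomorphism of \cite[\S3]{H1}. This proves (1).

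In case (2), the local conditions on the $\lambda_j$ give
\[
G_K=G_E\times\langle s_1\rangle\times\dots\times\langle s_r\rangle,
\]
where $\langle s_j\rangle$ is the decomposition group at $v_j$, of order $2$, and $\lambda_i(s_j)=\delta_{ij}$. Define $\Phi:\mathfrak R\to\Ft[G_E]$ by $\Phi([\sigma])=\prod_j\lambda_j(\sigma)\cdot[\sigma|_E]$. Then
\[
\Phi\Bigl(X\prod_j(s_j-1)\Bigr)=\bar X\bmod2\qquad(X\in\mathfrak R).
\]
So $\Phi\circ\rec$ agrees with \eqref{eq:gen} on $D^\flat$. By Proposition \ref{prop:Q}(2) and \eqref{eq:det}, we get $Z_{E,S}(\varphi)=\Phi(\det\Psi)$. Write $\psi_j=(s_j-1)\psi'_j$ for $j\le r$. Expanding the determinant gives
\begin{equation}\label{eq:Z}
Z_{E,S}(\varphi)=(\bar\psi_1'\wedge\dots\wedge\bar\psi_r')(\eta)\bmod2.
\end{equation}

It remains to identify $\bar\psi'_j$ on $U$. If $u\in U$ is the norm of $x\in P$, then $\bar\psi_j'(u)\otimes s_j$ is the class of $\psi_j(x)$ in $\Z_2[G_E]\otimes\Gamma$. This class is the image of $u$ under
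\[
\hat H^0(\Gamma,H^0(C^\flat))\simeq\hat H^{-2}(\Gamma,H^1(C^\flat))\to H_1(\Gamma,\mathcal Y_{\{v_j\}})\to\Z_2[G_E]\otimes\Gamma .
\]
The first map is functorial in the complex, so the composite can be computed through $C^\flat\to L_{v_j}$. For $L_{v_j}$, that map is the inverse of cup product with the fundamental class, which is the local reciprocity map (compare \cite{Bu}). Therefore
\[
\bar\psi_j'(u)\equiv\sum_{\sigma\in G_E}\varphi_j(\sigma^{-1}u)[\sigma]\pmod2 .
\]
In other words, $\bar\psi_j'(u)=\sum_\sigma l_j(\sigma^{-1}u)[\sigma]$ for a homomorphism $l_j:U\to\Z_2$ lifting $\varphi_j$. By \cite[\S3]{H1}, the right side of \eqref{eq:Z} is $(l_1\otimes\dots\otimes l_r\otimes{\rm id})(c\,\epsilon_{E,S})$ modulo $2$. This is $Y_{E,S}(\varphi)$.
\end{proof}

\section{Proof of the main results}

\subsection{Auxiliary characters.}

\begin{lem}\label{lem:cft}
Let $\p\notin V$ be a prime of odd norm, and let
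\[
\theta:O_\p^\times\times\prod_{v\in V\cup S_\infty}F_v^\times\to\Z/2^k
\]
be a continuous character. Suppose that $\theta(x)=0$ for all $x\in\Sigma_k$ prime to $\p$. Then $\theta$ extends to a $\Z/2^k$-valued idele class character unramified outside $V\cup S_\infty\cup\{\p\}$.
\end{lem}

\begin{proof}
Extend $\theta$ by zero on the local units at all other primes. This gives a character of an open subgroup of $\mathbb A_F^\times$. Suppose that an element of this subgroup equals $xa^{2^k}$, with $x\in F^\times$ and $a\in\mathbb A_F^\times$. We may assume that $a_\p$ is a unit. Then $x\in\Sigma_k$ is prime to $\p$, and $\theta(xa^{2^k})=\theta(x)=0$. So $\theta$ is defined on an open subgroup of $\mathbb A_F^\times/F^\times\mathbb A_F^{\times2^k}$. It extends because $\Z/2^k$ is self-injective.
\end{proof}

\begin{lem}\label{lem:cyclic}
Let $\p\notin V$ be a prime of odd norm which splits completely in $\Omega$. Then there is a $V$-split cyclic extension $M_\p/F$ of degree $2^m$ which is totally ramified at $\p$ and unramified elsewhere.
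\end{lem}

\begin{proof}
There is a surjection $O_\p^\times\to\Z/2^m$, and the elements of $\Sigma_m$ are $2^m$-th powers at $\p$. Apply Lemma \ref{lem:cft}, with $\theta$ trivial at $V\cup S_\infty$.
\end{proof}

\subsection{Removal of the Euler factors.}

Put $\Delta_{E,S}(\varphi)=Z_{E,S}(\varphi)-Y_{E,S}(\varphi)$. This depends on $c$. We say that a statement holds \emph{for all suitable $c$} if there is a finite abelian extension of $F$ such that the statement holds for every correction factor for that extension. By taking composita, finitely many such statements hold simultaneously.

For a fixed $c$, the elements $\Delta_{E,S}(\varphi)$ are compatible with the projections $G_{E'}\to G_E$. By Proposition \ref{prop:Q}(3) and the corresponding relation for $\epsilon_{E,S}$, we have
\begin{equation}\label{eq:euler}
\Delta_{E,S\cup\{\p\}}(\varphi)=(1-\sigma_\p^{-1})\Delta_{E,S}(\varphi)\qquad(\p\notin S\cup T').
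\end{equation}

\begin{prop}\label{prop:descent}
Let $E\subset E'$ be $S$-allowed and $V$-split. Suppose that $\Gal(E'/E)$ is cyclic of order $2^m$, and that it is contained in the inertia group of a prime $\mathfrak l\notin V$ of odd norm. Then $\Delta_{E,S}(\varphi)=0$ for all suitable $c$.
\end{prop}

\begin{proof}
Let $\tau$ generate $\Gal(E'/E)$ and put $F_1=F(\sqrt{\Sigma_1})$. By Kummer theory there is $\rho_j\in\Gal(F_1/F)$ such that
\[
\rho_j(\sqrt x)=(-1)^{\varphi_j(x)}\sqrt x\qquad(x\in\Sigma_1).
\]
If $\sqrt x\in E'$, then $x$ is a square at $v_j$. So $\rho_j$ is trivial on $E'\cap F_1$. The same holds for $\tau$, because $F_1/F$ is unramified at $\mathfrak l$. By Chebotarev's theorem there are distinct primes $\p_1,\dots,\p_r\notin S\cup T'$ of odd norm such that the Frobenius of $\p_j$ is $\tau$ in $E'$ and $\rho_j$ in $F_1$.

The sum of $\varphi_j$ and the quadratic character of $O_{\p_j}^\times$ vanishes on the elements of $\Sigma_1$ prime to $\p_j$. By Lemma \ref{lem:cft}, it extends to a character $\lambda_j$ which is trivial at the other places of $V$. Apply Proposition \ref{prop:global}(2) to $E'$ and $S'=S\cup\{\p_1,\dots,\p_r\}$. Together with \eqref{eq:euler}, it gives
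\[
(1-\tau^{-1})^r\Delta_{E',S}(\varphi)=\Delta_{E',S'}(\varphi)=0 .
\]

The ring $\Ft[G_{E'}]$ is free over $\Ft[\langle\tau\rangle]=\Ft[X]/(X^{2^m})$, where $X=\tau-1$. Hence $\Delta_{E',S}(\varphi)$ is divisible by $(\tau-1)^{2^m-r}$. Since $2^m>r$, its image $\Delta_{E,S}(\varphi)$ in $\Ft[G_E]$ is zero.
\end{proof}

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}.}

\begin{thm}\label{thm:main}
For all suitable $c$, we have $c\,\epsilon_{H,S,T,V}\in\Z_2\otimes\Lambda_{H,S,T}$, and
\[
\epsilon^{\rm an}_{H,S,T,V}-\loc(c\,\epsilon_{H,S,T,V})
\]
is fixed by $\Gal(H/H\cap\Omega)$. If {\rm(C2)} holds, then this difference is zero.
\end{thm}

\begin{proof}
The integrality is Proposition \ref{prop:global}(1). By \eqref{eq:Zan}, it suffices to prove the other assertions for each of the finitely many elements $\Delta_{H,S}(\varphi)$.

Let $\sigma\in\Gal(H/H\cap\Omega)$. Choose a prime $\p\notin S\cup T'$ of odd norm which splits completely in $\Omega$ and has Frobenius $\sigma$ in $H$. Proposition \ref{prop:descent} applies to $H\subset HM_\p$ and the set $S\cup\{\p\}$, with $\mathfrak l=\p$. By \eqref{eq:euler}, we get $(1-\sigma^{-1})\Delta_{H,S}(\varphi)=0$.

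Assume (C2)(a). The field $HM_\q$ is $S$-allowed, so no prime has to be added to $S$. Proposition \ref{prop:descent} with $\mathfrak l=\q$ gives $\Delta_{H,S}(\varphi)=0$.

Assume (C2)(b). Then $v_1$ is real, $m=1$, and $\varphi_1$ is the sign character. Since the narrow class number is odd, $\Sigma_1=\mathcal O_F^\times F^{\times2}$ and the signature map $\Sigma_1/F^{\times2}\to\{\pm1\}^n$ is bijective. Hence there is a character of the signs whose sum with the quadratic character of $O_\q^\times$ satisfies the hypothesis of Lemma \ref{lem:cft}. We obtain a quadratic idele class character $\lambda$ which is ramified at $\q$ and at no other finite place.

If $\lambda$ is nontrivial at $v_1$, then Proposition \ref{prop:global}(2) applies to $H$ with $\lambda_1=\lambda$. If $\lambda$ is trivial at $v_1$, let $M$ be the field it cuts out. Then Proposition \ref{prop:descent} applies to $H\subset HM$, with $\mathfrak l=\q$. In both cases $\Delta_{H,S}(\varphi)=0$.
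\end{proof}

\begin{cor}\label{cor}
Theorems \ref{thmA} and \ref{thmB} hold.
\end{cor}

\begin{proof}
Under ${\rm LTC}_2(F)$ we may take $c=1$ in Theorem \ref{thm:main}. This gives Theorem \ref{thmA}(3) and Theorem \ref{thmB}.

A suitable $c$ exists unconditionally by Lemma \ref{lem:c}. The target of $\loc$ is killed by $2$, so $\Lambda_{H,S,T}$ and $\Z_2\otimes\Lambda_{H,S,T}$ have the same image. This gives Theorem \ref{thmA}(1).

Finally, let $[H:F]\le2$. The leading term conjecture is known for $H/F$ (see \cite[\S3]{BKS}), so $c$ projects to a unit of $\Z_2[G_H]$. We claim that $\epsilon_{H,S,T,V}$ is supported on at most one character $\chi$. If $\#S\ge r+2$, the trivial character has order of vanishing greater than $r$. If $\#S=r+1$, then $S\setminus V$ is a single real place, and the product formula for $-1$ shows that it splits in $H$. So a nontrivial character has order of vanishing $r+1$. This proves the claim.

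It follows that $c\,\epsilon_{H,S,T,V}=\chi(c)\epsilon_{H,S,T,V}$ with $\chi(c)\in\Z_2^\times=1+2\Z_2$. Hence $\loc(c\,\epsilon_{H,S,T,V})=\loc(\epsilon_{H,S,T,V})$, which gives Theorem \ref{thmA}(2).
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBDS} D. Bullach, D. Burns, A. Daoud and S. Seo, \emph{Dirichlet $L$-series at $s=0$ and the scarcity of Euler systems}, arXiv preprint, 2021.
\bibitem{Bu} D. Burns, \emph{Congruences between derivatives of abelian $L$-functions at $s=0$}, Invent. Math. 169 (2007), 451--499.
\bibitem{BKS} D. Burns, M. Kurihara and T. Sano, \emph{On zeta elements for $\mathbb G_m$}, Doc. Math. 21 (2016), 555--626.
\bibitem{CN} P. Cassou-Nogu\`es, \emph{Valeurs aux entiers n\'egatifs des fonctions z\^eta et fonctions z\^eta $p$-adiques}, Invent. Math. 51 (1979), 29--59.
\bibitem{Da} S. Dasgupta, \emph{Shintani zeta functions and Gross-Stark units for totally real fields}, Duke Math. J. 143 (2008), 225--279.
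\bibitem{DK1} S. Dasgupta and M. Kakde, \emph{On the Brumer-Stark conjecture}, Ann. of Math. 197 (2023), 289--388.
\bibitem{DK2} S. Dasgupta and M. Kakde, \emph{Brumer-Stark units and explicit class field theory}, Duke Math. J. 173 (2024), 1477--1555.
\bibitem{DKS} S. Dasgupta, M. Kakde and J. Silliman, preprint on the minus part of the equivariant Tamagawa number conjecture, arXiv, 2023.
\bibitem{DKSW} S. Dasgupta, M. Kakde, J. Silliman and J. Wang, \emph{The Brumer-Stark conjecture over $\Z$}, arXiv preprint, 2023.
\bibitem{DS} S. Dasgupta and M. Spiess, \emph{Partial zeta values, Gross's tower of fields conjecture, and Gross-Stark units}, J. Eur. Math. Soc. 20 (2018), 2643--2683.
\bibitem{H1} M. Hirose, \emph{Shintani zeta functions and a refinement of Gross's leading term conjecture}, arXiv:1602.00666.
\bibitem{H2} M. Hirose, \emph{A proof of the refined class number formula of Gross}, arXiv:1608.04718.
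\bibitem{RW} D. Radchenko and C. Wheeler, \emph{Real quadratic fields and finite quantum dilogarithms I}, arXiv:2609.21892.
\bibitem{Ru} K. Rubin, \emph{A Stark conjecture ``over $\Z$'' for abelian $L$-functions with multiple zeros}, Ann. Inst. Fourier 46 (1996), 33--62.
\bibitem{Sh} T. Shintani, \emph{On evaluation of zeta functions of totally real algebraic number fields at non-positive integers}, J. Fac. Sci. Univ. Tokyo Sect. IA 23 (1976), 393--417.
\bibitem{Ta} J. Tate, \emph{The cohomology groups of tori in finite Galois extensions of number fields}, Nagoya Math. J. 27 (1966), 709--719.
\end{thebibliography}

\end{document}
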